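# On the spectrum of empirical Hodge Laplacians below the coverage threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Čech complex of a uniform random sample of mean size $n$ from a closed $d$-dimensional manifold, with $\Lambda$ points per ball on average. Its homology is wrong until $\Lambda$ is about $\log n$. We determine, in every dimension and every degree $\ell<d$, the threshold at which the positive spectrum of its combinatorial up Hodge Laplacian converges to that of the manifold. In degree $d-1$ the sharp threshold is $(2/d)\log n$, and below it the spectrum escapes to infinity. In degrees $2\le\ell\le d-3$ it is $\log n$, and below it there are polynomially many positive eigenvalues smaller than any power of $n$. In all other degrees any $\Lambda\to\infty$ suffices.

## 1 Introduction

Spectral methods turn a point cloud into a matrix and read geometric information from its lowest eigenvalues. For graph Laplacians the theory is well developed. The eigenvalues converge to those of the Laplace–Beltrami operator above the connectivity scale [7, 8]. Armstrong and Venkatraman [1] showed that convergence, up to a homogenized constant, survives down to the percolation threshold.

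Hodge Laplacians on simplicial complexes extend this approach to differential forms. Their spectra were compared with the smooth ones by Dodziuk [12] for triangulations and by Mantuano [19] for nets. For random data, Lerch, Wahl and Zamolodtchikov [18] bounded the error in the Dirichlet form. They proposed this as a first step towards understanding both the kernel, which gives the Betti numbers, and the positive spectrum.

For Čech complexes the kernel is understood. If a ball contains $\Lambda$ sample points on average, the homology becomes correct at the coverage threshold $\Lambda\sim\log n$ [3, 4]. Below it the complex has many holes. Since there are about $n\Lambda^\ell$ simplices of dimension $\ell$, it is important to know whether the positive spectrum needs equally dense complexes.

In this paper we answer this question. The answer depends on the degree, and there are three different thresholds. For example, on a manifold of dimension at least three, the positive spectrum of the Hodge Laplacian on edges is asymptotically correct however slowly $\Lambda$ grows. On a surface it requires $\Lambda\sim\log n$.

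Sections 2 and 3 introduce the discrete and the smooth operators, and Section 4 states the results. Sections 5 and 6 prove convergence. Sections 7 and 8 show that the thresholds are sharp.

### Basic notation

We write $B(y,s)$ for open geodesic balls and $v_d$ for the volume of the Euclidean unit ball. Constants $c,C>0$ may change from line to line and do not depend on $n$. An event holds w.h.p. if its probability tends to one. A quantity is $r^{-o(1)}$ if, for each $a>0$, it is at most $r^{-a}$ w.h.p. The norms $|\cdot|_p$ of chains and cochains are unweighted $\ell^p$ norms. We fix $p'=2+1/d$ and let $p<2$ be its conjugate exponent.

## 2 Hodge Laplacians on Čech complexes

Let $X$ be a finite subset of a closed Riemannian manifold $\mathcal M$ of dimension $d$, and let $r>0$ be small. Put $B_x=B(x,r)$, $U=\bigcup_{x\in X}B_x$ and $\Lambda=nv_dr^d$. The Čech complex $K$ consists of the sets $\sigma\subset X$ with $\bigcap_{x\in\sigma}B_x\ne\emptyset$. By the nerve theorem, $K\simeq U$.

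Let $C^k$ be the space of real $k$-cochains and $\delta$ the coboundary. We use the inner product $\langle\omega,\eta\rangle_n=w_k\sum_\sigma\omega(\sigma)\eta(\sigma)$, where
$$w_k=\big(\gamma_kn^{k+1}r^{k(d+2)}\big)^{-1}\asymp r^{d-2k}\Lambda^{-k-1}.\tag{1}$$
Here $\gamma_k=1$ for $k=0$ and for $k>d$. For $1\le k\le d$,
$$\gamma_k=\frac1{(k+1)!\,k!^2}\int_{(\mathbb R^d)^k}\mathbf 1\{0,u_1,\dots,u_k\text{ lie in a unit ball}\}\,\det\big((u_a)_b\big)_{a,b\le k}^2\,du .$$
The weights are constant in each degree. Thus $\mathscr L_\ell^{\rm up}=\delta^*\delta$ on $C^\ell$ is a scalar multiple of the usual unweighted up Laplacian. The positive spectrum of the full Hodge Laplacian $\mathscr L_\ell$ is the union of those of $\mathscr L_\ell^{\rm up}$ and $\mathscr L_{\ell-1}^{\rm up}$.

Fix $0\le\ell\le d-1$. Let $E_n\subset C^{\ell+1}$ be the space of coboundaries if $\ell\le d-2$, and of cocycles if $\ell=d-1$. Let $\hat\lambda_1\le\hat\lambda_2\le\cdots$ be the eigenvalues of $\delta\delta^*$ on $E_n$. These are the positive eigenvalues of $\mathscr L^{\rm up}_\ell$, preceded by $\dim H^d(K)\le1$ zeros when $\ell=d-1$. The extra zero is kept because a single hole turns the volume class into a small positive eigenvalue.

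## 3 The Laplace–Beltrami operator and empirical forms

Let $\Omega^k$ be the smooth $k$-forms, with the $L^2$ inner product, and let $\Delta_\ell^{\rm up}=\mathrm d^*\mathrm d$. Let $E\subset\Omega^{\ell+1}$ consist of the exact forms if $\ell\le d-2$, and of all forms if $\ell=d-1$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\mathrm{dd}^*$ on $E$. These are the positive eigenvalues of $\Delta^{\rm up}_\ell$, preceded by $\dim H^d(\mathcal M)$ zeros when $\ell=d-1$.

Finitely many weighted points in a small ball have a unique Riemannian centre of mass. It lies in that ball and depends smoothly on the weights [14]. Let $g_0:|K|\to\mathcal M$ send $t$ to the centre of mass of the points $x$ with weights $t_x$. Comparing mean squared distances with a common point of the balls shows that $g_0(|K|)\subset U$. The empirical version of a form $\alpha$ is
$$q\alpha(\sigma)=\int_\sigma g_0^*\alpha,\qquad\text{so that}\quad \delta q=q\,\mathrm d .$$

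For a form $b$, put $b^\sharp(y)=\sup_{B(y,5r)}|b|$. If $s\ge r$ and $|\alpha(y)|\le\int_{B(y,s)}\operatorname{dist}(y,z)^{1-d}|b(z)|\,dz$ for all $y$, then
$$\alpha^\sharp(y)\le C\int_{B(y,11s)}\operatorname{dist}(y,z)^{1-d}\,b^\sharp(z)\,dz.\tag{2}$$
To see this, treat $z\in B(y,10r)$ and its complement separately.

## 4 Main result: spectral thresholds

### 4.1 Assumptions and main result

**Assumption 1 (Manifold hypothesis).** $\mathcal M$ is smooth, closed and connected, with $d\ge2$ and $\operatorname{vol}(\mathcal M)=1$. The sample $X$ is a Poisson process of intensity $n$. As $n\to\infty$, we have $r\to0$ and $\Lambda\to\infty$.

We say that *the spectrum converges* if $\hat\lambda_j\to\lambda_j$ in probability for every $j$.

**Theorem 1.** *Let Assumption 1 hold and let $\varepsilon>0$.*

*(a) If $\ell\le d-2$ and $\ell\in\{0,1,d-2\}$, the spectrum converges.*

*(b) Let $\ell=d-1$. If $\Lambda\ge(2/d+\varepsilon)\log n$, the spectrum converges. If $\Lambda\le(2/d-\varepsilon)\log n$, then $\hat\lambda_1\to\infty$ in probability.*

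*(c) Let $2\le\ell\le d-3$. If $\Lambda\ge(1+\varepsilon)\log n$, the spectrum converges. If $\Lambda\le(1-\varepsilon)\log n$, then w.h.p. $\mathscr L^{\rm up}_\ell$ has at least $n^{\varepsilon/2}$ positive eigenvalues below $\exp(-(\log n)^{3/2})$.*

The three cases cover all degrees $0\le\ell\le d-1$. The next result gives convergence of eigenspaces whenever the spectrum converges. It also shows that the true eigenpairs persist among the spurious ones in case (c).

**Theorem 2.** *Let Assumption 1 hold. Suppose that $\ell\le d-2$, or that $\ell=d-1$ and $\Lambda\ge(2/d+\varepsilon)\log n$. Let $\alpha\in\Omega^\ell$ satisfy $\Delta_\ell^{\rm up}\alpha=\lambda\alpha$. Let $\Pi$ be the spectral projection of $\mathscr L_\ell^{\rm up}$ for a fixed open interval containing $\lambda$. Then $\|q\alpha\|_n\to\|\alpha\|$ and $\|q\alpha-\Pi q\alpha\|_n\to0$ in probability.*

### 4.2 Discussion

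**Comparison to the literature.** The bound in [18] concerns the energy of a fixed form. Lee and Maggs [17] prove consistency of inner products and upper bounds for eigenvalues on weighted Vietoris–Rips complexes, at scales where the homotopy type is correct. Lê [16] obtains spectral results for a different operator, built from estimated tangent spaces. The main content of Theorem 1 lies below the coverage threshold, where these results do not apply. In degree zero, [1] reaches still sparser graphs in Euclidean domains.

Several ingredients have precedents. The mechanism in (b) is that of the "crushed ice" problem [20, 9]: holes act on top-degree forms as Dirichlet obstacles. Exponentially small spectral gaps in specially constructed complexes, obtained by repeatedly doubling a cycle, appear in [2]. Two interacting families of balls were used in [13] to produce quadratically many holes. Part (c) combines these two ideas so economically that a random sample contains the result. We also use Whitney forms as in [12], total unimodularity as in [11], and convergence in varying Hilbert spaces as in [15].

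**Directions for future research.** We do not treat the critical windows, rates of convergence, or bounded $\Lambda$. Our filling estimates use that $K$ is a nerve of geodesic balls, and we make no claim about Vietoris–Rips complexes.

## 5 The regular part: consistency of the coboundary

### 5.1 Main consistency bound

**Proposition 1.** *Under the hypotheses of Theorem 2, for every $\psi\in\Omega^{\ell+1}$,*
$$\sup_{\|\omega\|_n+\|\delta\omega\|_n\le1}\big|\langle\delta\omega,q\psi\rangle_n-\langle\omega,q\,\mathrm d^*\psi\rangle_n\big|=o_P(1).$$

### 5.2 Bad clusters

Fix a maximal $r$-separated subset of $\mathcal M$, and call its points *sites*. Let $\phi$ be smooth, positive on $[0,1)$ and zero on $[1,\infty)$. Put $\phi_x=\phi(\operatorname{dist}(x,\cdot)^2/r^2)$ and $N_y=\#(X\cap B(y,20r))$. Given $\kappa>0$, a site $y$ is *good* if
$$\sum_{x\in X}\phi_x\ge\kappa\Lambda\ \text{ on }B(y,20r)\qquad\text{and}\qquad N_y\le\Lambda/\kappa .$$
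Otherwise it is *bad*. Join bad sites at distance at most $10r$, and call the components *clusters*. For a cluster $\mathcal C$, put $W_{\mathcal C}=\prod_{y\in\mathcal C}(\Lambda+N_y)$.

**Lemma 1.** *Given $\eta\in(0,1/2)$, one can choose $\kappa$ so that each site is bad with probability at most $Ce^{-(1-\eta)\Lambda}$. For every $A>0$ we then have $r^d\sum_{\mathcal C}W_{\mathcal C}^A=o_P(1)$.*

*Proof.* Cover $B(y,20r)$ by boundedly many balls of radius $\eta'r$. Suppose that each concentric ball of radius $(1-2\eta')r$ contains at least $\eta'\Lambda$ points. Then the first condition holds for small $\kappa$. Poisson tail bounds give the first claim, on choosing $\eta'$ and then $\kappa$ small.

Let $Y_y=(\Lambda+N_y)^A\mathbf 1\{y\text{ bad}\}$. Colour the sites with a bounded number $c_0$ of colours so that variables of one colour are independent. By Cauchy–Schwarz, $\|Y_y\|_{L^{c_0}}\le e^{-c\Lambda}$ for large $\Lambda$. Hölder's inequality then gives $\mathbb E\prod_{y\in S}Y_y\le e^{-c\Lambda|S|}$ for every set $S$ of sites. There are at most $r^{-d}C^s$ connected sets of $s$ sites. Summing over $s$ proves the second claim. ∎

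It follows that $\max W_{\mathcal C}\le r^{-o(1)}$. Hence w.h.p. $|\mathcal C|\le\log(1/r)$ for all clusters, so each lies in a small coordinate ball. We fix $\eta$ so small that
$$\begin{aligned}\Lambda\ge(1+\varepsilon)\log n&\ \Longrightarrow\ \text{w.h.p. there is no cluster},\\ \Lambda\ge(2/d+\varepsilon)\log n&\ \Longrightarrow\ r^d\textstyle\sum_{\mathcal C}|\mathcal C|=o_P(r^2).\end{aligned}\tag{3}$$
For a $k$-form $b$, (1) gives $\|qb\|_n^2\le C\sum_yr^d(N_y/\Lambda)^{k+1}\inf_{B(y,r)}(b^\sharp)^2$. By Lemma 1 and Hölder's inequality, w.h.p. and for all $b$,
$$\|qb\|_n\le C\|b^\sharp\|_{L^{p'}},\qquad \|qb\|_n\le r^{-o(1)}\|b^\sharp\|_{L^2}.\tag{4}$$

A vertex is *bad* if it is within distance $r$ of a bad site, and *good* otherwise. The bad vertices span a disjoint union of subcomplexes $K_{\mathcal C}$. A cochain is *tame* if it vanishes on all $K_{\mathcal C}$. The coboundary of a tame cochain is tame.

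Every cochain splits as $\omega=\omega'+\sum_{\mathcal C}\omega_{\mathcal C}$, where $\omega'$ is tame and $\omega_{\mathcal C}$ is supported on $K_{\mathcal C}$. Put $\nu_{\mathcal C}(\omega)=-(\delta\omega_{\mathcal C})'=(\delta\omega)_{\mathcal C}-\delta\omega_{\mathcal C}$. Then
$$\delta\omega'=(\delta\omega)'+\sum_{\mathcal C}\nu_{\mathcal C}(\omega),\qquad \delta\nu_{\mathcal C}(\omega)=-\nu_{\mathcal C}(\delta\omega),\qquad\|\nu_{\mathcal C}(\omega)\|_n\le Cr^{-1}\|\omega_{\mathcal C}\|_n.\tag{5}$$
The inequality holds because a face of a simplex with a good vertex has at most $C\Lambda$ cofaces of the next dimension.

### 5.3 Technical lemmas

**Lemma 2.** *Let $\varphi\in\Omega^k$ with $k\le d$. Uniformly in $b\in\Omega^k$,*
$$|\langle qb,q\varphi\rangle_n-\langle b,\varphi\rangle|\le o_P(1)\,\|b^\sharp+r(\nabla b)^\sharp\|_{L^2}.$$
*Moreover, $r\|\delta^*q\varphi\|_n=o_P(1)$.*

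*Proof.* Let $b$ be supported in $B(y,2r)$, with $|b|+r|\nabla b|\le1$. Then $\langle qb,q\varphi\rangle_n$ is a Poisson U-statistic. Its kernel is at most $Cr^d\Lambda^{-k-1}$ and is supported in $B(y,4r)^{k+1}$, so its variance is $O(r^{2d}/\Lambda)$.

In normal coordinates scaled by $1/r$, its mean differs by $o(r^d)$ from the same mean with a flat metric, affine simplices and constant $\varphi$. Integrating first over translations of the simplex replaces $b$ by its integral. The remaining bilinear form on $\bigwedge^k\mathbb R^d$ is $O(d)$-invariant, and $\gamma_k$ normalizes it to be the inner product. So the mean is $\langle b,\varphi\rangle+o(r^d)$.

After scaling, these forms $b$ are totally bounded in the supremum norm. Changing $b$ uniformly by $a$ changes the error by at most $Car^d(1+N_y/\Lambda)^{k+1}$. Hence the supremum $e_y$ of the error over such $b$ satisfies $\mathbb Ee_y^2=o(r^{2d})$, uniformly in $y$. A partition of unity at scale $r$ and Cauchy–Schwarz give the first claim.

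For the second, let $k\ge1$. We have $\delta^*q\varphi(\tau)=(w_k/w_{k-1})\sum_xq\varphi(x,\tau)$,, and $w_k/w_{k-1}\asymp(\Lambda r^2)^{-1}$. Given $\tau$, the sum has variance $O(\Lambda r^{2k})$. In the flat limit, reflection through the affine hull of $\tau$ preserves the set of admissible $x$ and changes the sign of the summand. The mean of the sum is therefore $o(\Lambda r^k)$. Mecke's formula and dominated convergence give $\mathbb E\|\delta^*q\varphi\|_n^2=o(r^{-2})$. ∎

**Lemma 3.** *There are linear maps that send a tame $k$-cochain $\omega$ to $I\omega\in\Omega^k$ and $h\omega\in C^{k-1}$. Both are supported within distance $5r$ of the support of $\omega$, and*
$$\mathrm dI=I\delta,\qquad \omega=qI\omega+\delta h\omega+h\delta\omega,\tag{6}$$
$$\|(I\omega)^\sharp+r(\nabla I\omega)^\sharp\|_{L^2}+r^{-1}\|h\omega\|_n\le C\|\omega\|_n.\tag{7}$$

*Proof.* The Whitney form
$$\mathcal W\omega=\sum\omega(x_0,\dots,x_k)\,t_{x_0}\mathrm dt_{x_1}\wedge\dots\wedge\mathrm dt_{x_k},$$
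summed over ordered tuples, satisfies $\mathrm d\mathcal W=\mathcal W\delta$ on $|K|$ and $\int_\sigma\mathcal W\omega=\omega(\sigma)$. Define $P:U\to|K|$ by $P_x=\phi_x/\sum_z\phi_z$, and put $I\omega=P^*\mathcal W\omega$.

This form is supported within distance $r$ of good vertices, so it extends by zero to $\mathcal M$. There we have $|\nabla^jP_x|\le C\Lambda^{-1}r^{-j}$ for $j\le2$. Thus $|I\omega|+r|\nabla I\omega|\le Cr^{-k}\Lambda^{-k-1}\sum_\tau|\omega(\tau)|$, with a sum over $O(\Lambda^{k+1})$ nearby simplices. Cauchy–Schwarz gives the bound for $I$.

For each $\tau\in K$ choose $c(\tau)\in\bigcap_{x\in\tau}B_x$. For $t\in|K|$ put $u_x=\min(1,2t_x/\max t)$. Let $g(t)$ be the centre of mass of the points $c(\tau)$ with weights $\prod_{x\in\tau}u_x\prod_{x\notin\tau}(1-u_x)$. Then $g(t)\in B_x$ whenever $t_x\ge\frac12\max t$, and $g$ is $Cr$-Lipschitz on simplices of bounded dimension.

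Let $a(t)\in|K|$ have coordinates proportional to $(t_x-\frac12\max t)_+$. The map $a$ preserves every face, so $\int_\sigma a^*\mathcal W\omega=\omega(\sigma)$. The homotopy
$$H(v,t)=(1-v)a(t)+vP(g(t)),\qquad 0\le v\le1,$$
stays in $|K|$, since $g(t)\in B_x$ for every $x$ in the support of $H(v,t)$.

Put $h_1\omega(\sigma)=\int_{[0,1]\times\sigma}H^*\mathcal W\omega$. Let $h_2b(\sigma)$ be the integral of a form $b$ over the geodesic homotopy from $g_0|_\sigma$ to $g|_\sigma$. Stokes' theorem gives (6) with $h=h_2I-h_1$.

Near a good vertex, $H_x$ and its derivatives are $O(1)$ for $x\in\sigma$ and $O(1/\Lambda)$ for $x\notin\sigma$. Also $|h_2b(\sigma)|\le Cr^k\sup_{B(c(\sigma),2r)}|b|$. Hence
$$|h\omega(\sigma)|\le C\sum_{\tau\subset B(c(\sigma),3r)}\Lambda^{-|\tau\setminus\sigma|}\,|\omega(\tau)|,$$
where only simplices $\tau$ with a good vertex occur. This matrix has row sums $O(1)$ and column sums $O(1/\Lambda)$. Schur's test and $w_{k-1}/w_k\asymp\Lambda r^2$ give the bound for $h$. ∎

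**Lemma 4.** *Let $\varphi\in\Omega^k$ with $k\le d$. W.h.p. and uniformly in $\omega\in C^k$,*
$$|\langle\omega,q\varphi\rangle_n-\langle I\omega',\varphi\rangle|\le o_P(1)\|\omega\|_n+Cr\|\delta\omega\|_n .$$

*Proof.* By (5) and (6),
$$\omega=qI\omega'+\delta h\omega'+h(\delta\omega)'+\sum_{\mathcal C}\big(h\nu_{\mathcal C}(\omega)+\omega_{\mathcal C}\big).$$
Pair this with $q\varphi$. Lemma 2 and (7) handle the first three terms. The last sum has norm at most $C\|\omega\|_n$, and is supported on simplices contained in balls $B(y,20r)$ with $y$ bad. On these simplices $q\varphi$ has squared norm at most $Cr^d\sum_{\mathcal C}W_{\mathcal C}^{k+1}=o_P(1)$. ∎

*Proof of Proposition 1.* Apply Lemma 4 to $\omega$ and to $\delta\omega$, and use (5). It remains to show that $\sum_{\mathcal C}\langle I\nu_{\mathcal C}(\omega),\psi\rangle=o_P(1)$ uniformly. The form $b_{\mathcal C}=I\nu_{\mathcal C}(\omega)$ is supported on a set of volume at most $C|\mathcal C|r^d$. By (5) and (7),
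$$\|b_{\mathcal C}\|_{L^1}+\|\mathrm db_{\mathcal C}\|_{L^1}\le Cr^{-1}(|\mathcal C|r^d)^{1/2}\big(\|\omega_{\mathcal C}\|_n+\|(\delta\omega)_{\mathcal C}\|_n\big).$$
If $\ell=d-1$, the sum is therefore at most $Cr^{-1}(r^d\sum|\mathcal C|)^{1/2}$. This is $o_P(1)$ by (3).

If $\ell\le d-2$, take normal coordinates $x$ at a site of $\mathcal C$ and put $\xi=-(d-\ell-1)^{-1}x^\flat\wedge\psi(0)$. On the support of $b_{\mathcal C}$ we have $|\xi|+|\mathrm d^*\xi-\psi|\le C|\mathcal C|r$. Integration by parts gives
$$|\langle b_{\mathcal C},\psi\rangle|\le C|\mathcal C|r\,\big(\|b_{\mathcal C}\|_{L^1}+\|\mathrm db_{\mathcal C}\|_{L^1}\big).$$
The sum is at most $C(r^d\sum|\mathcal C|^3)^{1/2}=o_P(1)$. ∎

## 6 The holes: filling inequalities and compactness

### 6.1 Main approximation bound

**Proposition 2.** *Suppose that $\ell\in\{0,1,d-2,d-1\}$ or that $\Lambda\ge(1+\varepsilon)\log n$. W.h.p. every $\beta\in E_n$ can be written as $\beta=qb+\delta\theta$ with $b\in E$. Uniformly in $\|\beta\|_n\le1$,*
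$$\|\theta\|_n\le r^{1-o(1)},\qquad\|b^\sharp\|_{L^p}\le C,\qquad\|b^\sharp\|_{L^2}\le r^{-o(1)},$$
*and $\langle b,\varphi\rangle=\langle\beta,q\varphi\rangle_n+o_P(1)$ for each fixed smooth $\varphi$.*

### 6.2 Filling inequalities

**Lemma 5.** *Let $\ell\in\{0,1,d-2,d-1\}$. W.h.p., for every cluster, each coboundary $\beta\in C^{\ell+1}(K_{\mathcal C})$ has a primitive $\theta\in C^\ell(K_{\mathcal C})$ with $\|\theta\|_n\le rW_{\mathcal C}^C\|\beta\|_n$.*

*Proof.* Write $L=K_{\mathcal C}$ and $W=W_{\mathcal C}$. Both $\Lambda$ and the number of vertices of $L$ are at most $W$. It therefore suffices to obtain a factor $W^C$ in any unweighted norm. For $\ell=0$, sum $\beta$ along a spanning forest.

*The case $\ell=1$.* Divide the vertices into groups of diameter at most $r/100$, with boundedly many groups near each site. Choose a representative $x_i$ in each group. Call two groups, possibly equal, *close* if they contain points at distance at most $1.8r$. Two close groups together span a full simplex.

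Call an edge *short* if it joins close groups, and *long* otherwise. Among three points in a ball of radius $r$, two are at distance at most $(\sqrt3+o(1))r$. Thus every triangle has a short side.

Write $\beta=\delta\omega$. After subtracting a coboundary from $\omega$, we may assume that $\omega(x_i,x)=0$ for $x$ in group $i$. On a short edge from group $i$ to group $j$,
$$\omega(x,y)=f_{ij}+\beta(x_i,x,y)+\beta(x_i,y,x_j),\qquad f_{ij}=\omega(x_i,x_j).$$
So $\delta\omega=\beta$ becomes a solvable integer linear system in the $f_{ij}$ and the values on long edges. Its right side is at most $7|\beta|_\infty$, and any solution defines a primitive.

Give the two orientations of each long edge independent variables $u(x,z)$ and $u(z,x)$. Write every equation twice. In the first copy the long-edge part is $u(x,z)-u(y,z)$, or $u(x,z)$, or zero. In the second, replace each $u(x,z)$ by $-u(z,x)$. The new system is solvable, and antisymmetrizing a solution solves the original one.

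In the long-edge columns, each row now has at most one $1$ and one $-1$. These columns therefore form a totally unimodular matrix. The column of $f_{ij}$ has $\ell^1$ norm at most $6N_y^3$ for a nearby $y\in\mathcal C$, and each site is used boundedly often. Expanding along these columns bounds every minor of the system by $W^C$. Cramer's rule, applied to a maximal nonsingular submatrix, gives the claim.

*The cases $\ell=d-2$ and $\ell=d-1$.* The matrices $\delta$ and $\partial$ have the same nonzero singular values. So it suffices to fill each $\ell$-boundary $z$ of $L$ by a chain of norm at most $W^C|z|_1$. In normal coordinates around the cluster, the balls $B_x$ are convex subsets of $\mathbb R^d$.

Let $L'$ be the barycentric subdivision of the $(\ell+1)$-skeleton of $L$. Map the barycentre of $\sigma$ to $c(\sigma)$ and extend affinely. A flag $\sigma_0\subset\dots\subset\sigma_j$ is then mapped into $\bigcap_{x\in\sigma_0}B_x$.

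Triangulate a large cube so that these images, and the cones over them from a fixed point, are subcomplexes. Subdividing a hyperplane arrangement gives such a triangulation $T$ with at most $W^C$ simplices. Let $T_0$ consist of the simplices of $T$ that lie in some $B_x$. We obtain a chain map $G:C_*(L')\to C_*(T_0)$.

For $t\in T_0$ choose $x(t)$ with $t\subset B_{x(t)}$. Subdividing $T_0$ barycentrically and applying $t\mapsto x(t)$ gives a chain map $F:C_*(T_0)\to C_*(L)$. Both $F$ and $G$ have norm at most $W^C$.

On a flag with smallest element $\sigma_0$, the map $FG$ takes values in the closed star of $\sigma_0$. So does the standard simplicial map $L'\to L$. These stars are cones, and coning does not increase $|\cdot|_1$. The acyclic carrier construction thus gives a chain homotopy of norm at most $W^C$ between the two maps. It remains to fill $Gz$ in $T_0$ with the required bound.

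Let $c_0$ be the cone over $Gz$ in $T$, so that $|c_0|_1\le W^C|z|_1$. Since $z$ bounds in $L$, the cycle $Gz$ also has some filling $c_1$ in $T_0$. If $\ell=d-1$, then $c_0=c_1$, because a cube has no nonzero $d$-cycles.

If $\ell=d-2$, then $c_0-c_1=\partial e$ for a $d$-chain $e$. Hence the equations $(\partial e)(t)=c_0(t)$, for $t\notin T_0$, are solvable. Each prescribes the difference of $e$ on two adjacent simplices, with value zero outside the cube. Summing along a spanning forest gives a solution $e'$ with $|e'|_\infty\le|c_0|_1$. The chain $c_0-\partial e'$ is the required filling. ∎

*Proof of Proposition 2.* Each $\beta_{\mathcal C}$ is a coboundary in $K_{\mathcal C}$. For $\ell=d-1$ this holds because $K_{\mathcal C}$ is homotopy equivalent to an open subset of $\mathbb R^d$. By (3), either there is no cluster or Lemma 5 applies. Let $\theta_{\mathcal C}$ be the primitives from that lemma, extended by zero. Then
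$$\tilde\beta=\beta-\sum_{\mathcal C}\delta\theta_{\mathcal C}=\beta'-\sum_{\mathcal C}(\delta\theta_{\mathcal C})'$$
is closed and tame, and $\|(\delta\theta_{\mathcal C})'\|_n\le W_{\mathcal C}^C\|\beta_{\mathcal C}\|_n$ by (5).

Put $b=I\tilde\beta$ and $\theta=h\tilde\beta+\sum\theta_{\mathcal C}$. Lemma 3 and $\max W_{\mathcal C}\le r^{-o(1)}$ give the decomposition, the bound on $\theta$ and the $L^2$ bound. By Hölder's inequality and Lemma 1,
$$\|(b-I\beta')^\sharp\|_{L^p}^p\le C\sum_{\mathcal C}(|\mathcal C|r^d)^{1-p/2}W_{\mathcal C}^{C}\|\beta_{\mathcal C}\|_n^p\le C\Big(r^d\sum_{\mathcal C}W_{\mathcal C}^{C}\Big)^{1-p/2}=o_P(1).$$
With (7) and Lemma 4, this gives the two remaining estimates.

It remains to show that $b$ is exact when $\ell\le d-2$. Write $\tilde\beta=\delta\omega$. Then $\omega$ is closed on each $K_{\mathcal C}$, so $\delta\omega_{\mathcal C}$ is tame, and $b=\mathrm dI\omega'+\sum I\delta\omega_{\mathcal C}$. Each summand is a closed form of degree less than $d$ supported in a coordinate ball. It is exact by the compactly supported Poincaré lemma. ∎

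### 6.3 Convergence of the spectrum

Convergence in probability can be checked along subsequences on which the preceding estimates hold almost surely, for a countable dense set of test forms. We may therefore argue deterministically.

For a bounded sequence of cochains, write $\omega_n\rightharpoonup\alpha$ if $\langle\omega_n,q\varphi\rangle_n\to\langle\alpha,\varphi\rangle$ for all smooth $\varphi$. By Lemma 2 and (4), every bounded sequence has such a subsequence, with $\alpha\in L^2$. Whenever the sequences involved are bounded, weak limits turn $\delta$ into $\mathrm d$ by Proposition 1. They turn $\delta^*$ into $\mathrm d^*$ because $\delta q=q\mathrm d$.

*Proof of Theorem 2.* For $z>0$ let $u_n=(z+\delta^*\delta)^{-1}q\alpha$. The sequences $u_n$, $\delta u_n$ and $\delta^*\delta u_n$ are bounded. So every weak limit $u$ solves $(z+\mathrm d^*\mathrm d)u=\alpha$ in distributions. This operator is onto on smooth forms, and hence $u=\alpha/(z+\lambda)$.

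Thus $\langle u_n,q\alpha\rangle_n\to\|\alpha\|^2/(z+\lambda)$ for all $z>0$. Also $\|q\alpha\|_n\to\|\alpha\|$ by Lemma 2. The spectral measure of $q\alpha$ therefore converges weakly to $\|\alpha\|^2$ times the point mass at $\lambda$. ∎

*Proof of the convergence statements in Theorem 1.* The same argument applies to $(z+\delta\delta^*)^{-1}qf$ for eigenforms $f\in E$. Since $qE\subset E_n$ and $q$ preserves inner products in the limit, it gives $\limsup\hat\lambda_j\le\lambda_j$.

Conversely, let $\beta_n\in E_n$ be unit eigenvectors whose eigenvalues tend to $\lambda$, and let $\beta_n\rightharpoonup f$. Then $\mathrm{dd}^*f=\lambda f$. By Proposition 2, $f$ is a weak $L^p$ limit of elements of $E$. So $f$ is closed, hence smooth, and $f\in E$. We claim that $\|\beta_n-qf\|_n\to0$.

Proposition 2 gives $\beta_n-qf=qb_n+\delta\theta_n$, where $\|\theta_n\|_n\to0$, $\|b_n^\sharp\|_{L^p}\le C$ and $b_n\to0$ weakly in $L^p$. Put $R=\mathrm d^*\Delta^{-1}$, where $\Delta^{-1}$ is the Green operator. Then $b_n=\mathrm dRb_n+\eta_n$, with $\eta_n$ harmonic and $\eta_n\to0$.

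The operator $R$ is pseudodifferential of order $-1$. Its kernel is smooth off the diagonal and is $O(\operatorname{dist}^{1-d})$. Split it as $R_s+R^s$, where $R^s$ has a smooth kernel and the kernel of $R_s$ is supported within distance $s$ of the diagonal. For fixed $s$, we have $R^sb_n\to0$ uniformly. Since $p'/2<d/(d-1)$, Young's inequality, (2) and (4) give $\|qR_sb_n\|_n\le Cs^c$. Hence $\|qRb_n\|_n\to0$, and
$$\langle\beta_n,\beta_n-qf\rangle_n=\langle\delta^*\beta_n,\theta_n+qRb_n\rangle_n+\langle\beta_n,q\eta_n\rangle_n\to0.$$
So $\|f\|=1$, and the claim follows.

The first $j$ orthonormal eigenvectors therefore converge, along a subsequence, to $j$ orthonormal eigenforms in $E$. This gives $\liminf\hat\lambda_j\ge\lambda_j$. ∎

## 7 The top degree: screening by holes

**Proposition 3.** *If $\ell=d-1$ and $\Lambda\le(2/d-\varepsilon)\log n$, then $\hat\lambda_1\ge r^{-\varepsilon+o(1)}$.*

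*Proof.* Define $\varrho$ by $(\varrho/r)^d=r^{\varepsilon-2}$, so that $r\ll\varrho\to0$. Take a partition of unity $(\chi_j)$ subordinate to balls of radius $\varrho$ centred at a $\varrho/2$-net.

Since $\log n\sim d\log(1/r)$, we have $\Lambda\le(2-2\varepsilon+o(1))\log(1/r)$. For a small fixed $\eta>0$, a ball of radius $(1+\eta)r$ is thus free of sample points with probability at least $r^{2-3\varepsilon/2}$. Each $\varrho$-ball contains $cr^{\varepsilon-2}$ disjoint such balls. So w.h.p., for every $j$, the $j$-th ball contains a ball $B(o_j,\eta r)$ disjoint from $U$.

Let $\zeta_j$ be a smooth $d$-form supported in $B(o_j,\eta r)$, with $|\zeta_j|\le Cr^{-d}$ and integral one in a local orientation. Then $q\zeta_j=0$.

Let $\beta\in E_n$ have norm one, and write $\beta=qb+\delta\theta$ as in Proposition 2. Put $m_j=\int\chi_jb$ and $f_j=\chi_jb-m_j\zeta_j$. Then $m_j^2\le C\varrho^d\|\chi_jb\|_{L^2}^2$ and $\int f_j=0$. Bogovskiĭ's operator [5, 10] gives a smooth form $\alpha_j$, supported in the same $\varrho$-ball, with
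$$\mathrm d\alpha_j=f_j,\qquad|\alpha_j(y)|\le C\int\operatorname{dist}(y,z)^{1-d}|f_j(z)|\,dz .$$

The term $m_j\zeta_j$ contributes at most $C|m_j|(r+\operatorname{dist}(y,o_j))^{1-d}$ to this bound. For $\alpha=\sum\alpha_j$, (2) and Young's inequality give
$$\|\alpha^\sharp\|_{L^2}^2\le C\big(\varrho^2+\varrho^dr^{2-d}\log(1/r)\big)\|b^\sharp\|_{L^2}^2\le r^{\varepsilon-o(1)}.$$
Since $q\zeta_j=0$, we have $\beta=\delta(q\alpha+\theta)$. By (4),
$$1=\langle\delta^*\beta,q\alpha+\theta\rangle_n\le r^{\varepsilon/2-o(1)}\|\delta^*\beta\|_n. \qquad∎$$

## 8 The middle degrees: spurious eigenvalues

### 8.1 Main lower bound

**Proposition 4.** *If $2\le\ell\le d-3$ and $\Lambda\le(1-\varepsilon)\log n$, then w.h.p. $\mathscr L_\ell^{\rm up}$ has at least $n^{\varepsilon/2}$ positive eigenvalues below $\exp(-(\log n)^{3/2})$.*

We place $O(m)$ points near the two poles of an empty ball so that a short cycle has only fillings of size at least $c2^{m(m-1)}$. Prescribing the points costs only a factor $e^{-O(m\log m)}$ in probability.

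### 8.2 A polyhedron with large fillings

Write points of $\mathbb R^{d-1}$ as $(s,t,w)$ with $w\in\mathbb R^{d-3}$. For sets $A_0\subset A$ and $A_0'\subset A'$ in $\mathbb R\times\mathbb R^{d-3}$, put $Z=Z_1\cup Z_2$, where
$$Z_1=\{(s,w)\in A_0,\ (t,w)\in A'\},\qquad Z_2=\{(s,w)\in A,\ (t,w)\in A_0'\}.$$

**Lemma 6.** *For every odd $m$ there are compact polyhedra $A_0\subset A$ and $A_0'\subset A'$ in $[0,3m+2]\times[-C,C]^{d-3}$ with the following properties. The constants $a_0,c,C$ do not depend on $m$.*

*(i) $Z_1$ and $Z_2$ are subcomplexes of a fixed triangulation that is periodic in $(s,t)$.*

*(ii) Let $(s,w)\in A$ and $(t,w')\in A'$, with $(s,w)\in A_0$ or $(t,w')\in A_0'$. If $|w-w'|\le a_0$, then $(s,t,w)$ is within distance $C|w-w'|$ of $Z$.*

*(iii) There is a simplicial $(\ell-1)$-cycle $z$ with $|z|_1\le C$ that bounds in $Z$. Every Lipschitz filling of $z$ in the $a_0$-neighbourhood of $Z$ has mass at least $c2^{m(m-1)}$.*

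*Proof.* Let $\Gamma\subset[1,\infty)\times\mathbb R$ be a polygonal graph consisting of five loops and one pendant edge attached at a point $v$. We first specify the fibres of the four sets over $\Gamma$.

Put $J_i=[3i,3i+1]$ and $J_i^+=[3i+1,3i+2]$ for $1\le i\le m$. Over $v$, let $A$ be the union of all $J_i$ and $J_i^+$, and let $A'$ be the union of all $J_j$. Over the rest of each edge, $A$ and $A'$ are unions of disjoint intervals whose endpoints move linearly in arclength, as in the table. In every fibre, $A_0$ and $A_0'$ consist of the endpoints of the listed intervals.

| edge | intervals of $A$ | intervals of $A'$ |
|---|---|---|
| loop 1 | $J_i\to J_i^+$, all $i$ | $J_j$ fixed, all $j$ |
| loop 2 | $J_i\cup J_i^+\to J_{i+1}$, $i<m$ | $J_j$ fixed, $j$ odd |
| loop 3 | $J_i\cup J_i^+\to J_{i-1}$, $i>1$ | $J_j$ fixed, $j$ even |
| loop 4 | $J_m$ fixed | $J_j\to J_{j+1}$, $j<m$ odd |
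| loop 5 | $J_1$ fixed | $J_j\to J_{j+1}$, $j<m$ even |
| pendant edge | $J_1\to$ its midpoint | $J_1\to$ its midpoint |

Let $Z^0$ be the two-dimensional polyhedron with fibres $(A_0\times A')\cup(A\times A_0')$. Over $v$ it is a graph whose cycle space has the basis $e_{ij}=\partial(J_i\times J_j)$, $e^+_{ij}=\partial(J_i^+\times J_j)$. Over the pendant edge it is a disc with boundary $e_{11}$. Over the loops it consists of cylinders.

Loop 1 identifies $e_{ij}$ with $e_{ij}^+$. Loops 2 and 3 identify $e_{ij}+e_{ij}^+$ with $e_{i+1,j}$ for odd $j$ and with $e_{i-1,j}$ for even $j$. Loops 4 and 5 join the end of each row to the start of the next. Hence $e_{mm}$ bounds.

Moreover, some linear functional on the cycle space vanishes on the boundaries of all cylinders, equals $1$ on $e_{11}$, and equals $2^{m(m-1)}$ on $e_{mm}$. So every filling of $e_{mm}$ has multiplicity $2^{m(m-1)}$ on the disc.

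Now take $w=(u,u',0)$ with $u\in\mathbb R^{\ell-1}$, $u'\in\mathbb R$ and $(|u|_\infty,u')\in\Gamma$, and use the same fibres. This requires $\ell\le d-3$ coordinates. Then $Z\cong Z^0\times S^{\ell-2}$. Put $z=e_{mm}\times S^{\ell-2}$.

Both $Z_1$ and $Z_2$ are unions of $(3\mathbb Z)^2$-translates of finitely many fixed polyhedra. This gives (i).

For (ii), join $w$ to $w'$ by a path of length at most $C|w-w'|$ in the base. If the path avoids $\{v\}\times S^{\ell-2}$, slide one point along it. Otherwise slide both points to a common fibre over $v$.

Subcomplexes of a periodic triangulation are Lipschitz retracts of a uniform neighbourhood, with a uniform constant. In (iii) we may therefore assume that the filling lies in $Z$. As $\dim Z=\ell$, it has constant degree on each component of a cylinder, or of the disc, times $S^{\ell-2}$. The functional above then gives the mass bound. ∎

### 8.3 Realization in the sample

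*Proof of Proposition 4.* Choose an odd $m\sim(\log n)^{3/4}$. Put $\xi=m^{-3}$, and fix $a>0$ much smaller than $a_0$.

Choose a maximal $a/10$-separated net in each of $A_0,A,A_0',A'$. These nets have $O(m)$ points. Give the points of the nets of $A_0$ and $A_0'$ the label $2a^2$, and those of the other two nets the label $-a^2$. For net points $(s,w)$ and $(t,w')$ with labels $\rho$ and $\rho'$, define *upper* and *lower* points in $\mathbb R^d$ by
$$x=\big(2\xi s,\,0,\,\xi w,\,1-\xi^2(s^2+\rho)\big),\qquad x'=\big(0,\,2\xi t,\,\xi w',\,-1+\xi^2(t^2+\rho')\big).$$
They lie within $o(1)$ of the poles of the unit sphere, and are at least $c\xi^2$ apart.

Take $cr^{-d}$ disjoint balls of radius $5r$, with normal coordinates scaled by $1/r$. Call such a ball *successful* if the sample in $B(0,1+\eta)$ consists of exactly one point within distance $\xi^3$ of each upper and lower point. For small fixed $\eta$, the probability of this is at least
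$$e^{-Cm\log m}\,e^{-(1+\eta)^{d+1}\Lambda}\ge n^{-1+3\varepsilon/4}.$$
By independence, w.h.p. at least $n^{\varepsilon/2}$ balls are successful.

Consider one of them. The displacements $\xi^3$ and the metric error $O(r^2)$ change squared distances by $o(\xi^2)$. The upper points span a simplex, and so do the lower points. Call a simplex *mixed* if it has vertices of both kinds.

*From $K$ to $Z$.* We have $|x-x'|^2=4+\xi^2(|w-w'|^2-4\rho-4\rho'+o(1))$. By the parallelogram law, every $Y\in B_x\cap B_{x'}$ satisfies
$$\big|Y-\tfrac12(x+x')\big|^2\le\xi^2\big(\rho+\rho'-\tfrac14|w-w'|^2+o(1)\big).\tag{8}$$
In particular $Y=o(1)$. So a mixed simplex consists only of an upper part $\sigma_+$ and a lower part $\sigma_-$.

Let $\mu(\sigma)$ be $(-1)^{\dim\sigma_+}$ times the image of $\sigma_+\times\sigma_-$ under the affine map $(x,x')\mapsto(s,t,\frac12(w+w'))$. Put $\mu=0$ on all other simplices of $K$. Then $\mu$ lowers degree by one, and $\partial\mu=-\mu\partial$.

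By (8), each mixed edge has a label $2a^2$ and satisfies $|w-w'|\le5a$. Together with (8) and Lemma 6(ii), this shows that $\mu(\sigma)$ has diameter at most $Ca$ and lies within distance $Ca$ of $Z$.

*From $Z$ to $K$.* Subdivide the triangulation of $Z$ to mesh $a/10$. To a vertex $y=(s,t,w)$, assign the upper point $x(y)$ of a nearest net point of $A_0$ if $(s,w)\in A_0$, and of $A$ otherwise. Define $x'(y)$ in the same way.

For $y=(y_1,y_2,y_3)\in Z$, bounded $\zeta$, and $Y=(\xi y,\ \xi^2(\zeta-y_1^2+y_2^2)/2)$, expansion gives
$$\begin{aligned}|Y-x|^2&=1+\xi^2\big(2(y_1-s)^2+|y_3-w|^2-2\rho-\zeta+o(1)\big),\\|Y-x'|^2&=1+\xi^2\big(2(y_2-t)^2+|y_3-w'|^2-2\rho'+\zeta+o(1)\big).\end{aligned}$$
Let $y$ be a vertex of a simplex of $Z_1$, and take $\zeta=-3a^2$. Then $Y$ lies in the balls of all points assigned to the vertices of that simplex. For $Z_2$ take $\zeta=3a^2$. Hence the prism operator
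$$S[y^0,\dots,y^j]=\sum_i(-1)^i[x(y^0),\dots,x(y^i),x'(y^i),\dots,x'(y^j)]$$
takes values in chains of $K$. It satisfies $\partial S+S\partial=x'_\#-x_\#$.

Define
$$\hat z=Sz+\operatorname{cone}(x_\#z)-\operatorname{cone}(x'_\#z),$$
with cones taken in the upper and lower simplices. This is an $\ell$-cycle with $|\hat z|_1\le C$. If $z=\partial e$ in $Z$, then $\hat z+\partial Se$ is a sum of cycles in those two simplices. So $\hat z$ bounds in $K$.

*Conclusion.* The map $\mu S$ is a chain map that sends vertices to points and moves supports by at most $Ca$. By coning in small balls, $\mu\hat z=\mu Sz$ is homologous to $z$ through a chain of bounded mass within distance $Ca$ of $Z$. Apply $\mu$ to any filling of $\hat z$ in $K$. Lemma 6(iii) shows that its coefficients on the mixed simplices have $\ell^1$ norm at least $c2^{m(m-1)}$.

Each successful ball has at most $m^C$ mixed simplices of dimension $\ell+1$, and its map $\mu$ annihilates the cycles from the other balls. Hence every filling of $\sum_i\tau_i\hat z_i$ has $\ell^2$ norm at least $2^{m(m-1)}m^{-C}|\tau|_2$, while $|\sum_i\tau_i\hat z_i|_2\le C|\tau|_2$.

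By the min-max principle for the pseudoinverse, $\partial_{\ell+1}$ has at least $n^{\varepsilon/2}$ nonzero singular values below $m^C2^{-m(m-1)}$. The corresponding eigenvalues of $\mathscr L^{\rm up}_\ell$ are at most $Cr^{-2}m^C4^{-m(m-1)}$. For large $n$ this is below $\exp(-(\log n)^{3/2})$. ∎

*End of the proof of Theorem 1.* The convergence statements were proved in Section 6.3. The remaining statements are Propositions 3 and 4. ∎
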